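\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathsf d}
\newcommand{\ISC}{\operatorname{ISC}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Wpt}{\mathcal W^{pt}}

\title{An Elementary Proof of the Classification\\ of Invertible Stabilizer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geiko and Shuklin classified invertible translation-invariant stabilizer codes in every spatial dimension by means of relative $L$-theory. We prove their classification directly from the definition of the Witt group of codes. A code is encoded in a chain complex with a symmetric integer pairing. Restricting the pairing to a half-space lowers the dimension by one, and a Wold decomposition shows that only lower-dimensional codes are lost. In dimension zero there remain a quadratic form on a finite abelian group and an Arf invariant. No localization sequence, splitting theorem, spectrum, or table of $L$-groups is used.
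\end{abstract}

\section{Introduction}

Stabilizer codes form one of the few families of interacting lattice systems whose phases can be listed in all dimensions. Geiko and Shuklin \cite{GS} allow the labels of local operators to form a torsion module over $R=\Z[x_1^{\pm1},\dots,x_\dd^{\pm1}]$. An invertible code is then a linking formation over $R$, and codes modulo stabilization and condensation form a Witt group $G(R)$. Let $\ISC_\dd$ be the quotient of $G(R)$ by the classes that omit one of the variables. Their main result is the following.

\begin{theorem}[\cite{GS}]\label{main}
For every $\dd\geqslant0$,
\[
\ISC_\dd\cong\begin{cases}\Wpt,&\dd\equiv3\bmod4,\\ \Z/2,&\dd\equiv0\bmod4\text{ and }\dd>0,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{theorem}

Here $\Wpt$ is the Witt group of non-singular quadratic forms on finite abelian groups. Its structure is classical, see \cite[\S5.3]{DMNO}, and is not needed below.

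The derivation in \cite{GS} is brief because it quotes four substantial results. These are the identification of $G(R)$ with a relative $L$-group and the localization sequence, both from \cite{RanES}, the Laurent splitting of genuine symmetric $L$-theory \cite{CDH}, and the $L$-groups of $\Z$ and $\Q$. We know of no other proof. The one given here takes more lines than that deduction, but it needs none of the four results. Beyond basic homological algebra, it quotes only Hilbert's syzygy theorem and the freeness of projective modules over Laurent rings. We do not treat the representing spectrum proposed in \cite[\S7]{GS}.

We work with complexes carrying one strictly symmetric $\Z$-valued pairing of some degree $n$. No higher homotopies are kept. Their only trace is a parity condition and, for $n\equiv2\bmod4$, a function with values in $\Z/2$. Codes correspond to $n=2$. A pairing restricted to a half-space becomes degenerate along the wall, and the defect is a complex of degree $n-1$ in one dimension less. If the defect is Witt-trivial, a single surgery removes it. A half-space without defect is an orthogonal stack of layers, so its class is lower-dimensional. This one argument serves for all $n$.

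Most of the ingredients have a history. The exact sequence of \S\ref{sec:cut} is a version of the Laurent extension theorem of Novikov and Ranicki \cite{Nov,RanII}, and cutting complexes is Ranicki's algebraic transversality \cite{RanLow}. The closest earlier treatment is by Haah \cite{Haah}, who reproved that theorem over $\mathbb F_p$, with separate constructions for forms and for unitary groups, to classify Clifford cellular automata. Half-space boundaries of Pauli codes appear in \cite{RY}, and complexes are used to classify such codes in \cite{YY}. The surgery and boundary formulas of \S\ref{sec:forms} and the first step of Proposition~\ref{pairs} adapt constructions from \cite{RanATS}. Strict forms on complexes are developed in \cite{Sch}, and presenting linking forms by lattices goes back to \cite{Wall,Par}. Lemma~\ref{wold} imitates the Wold decomposition of an isometry \cite{SNF}. Our contribution is to combine these into a direct proof, chiefly through Lemmas~\ref{wold} and~\ref{kill} and Proposition~\ref{dictionary}.

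\subsection*{Organization of the paper}
Section~\ref{sec:formations} recalls the group $G(R)$, and \S\ref{sec:forms} defines the Witt groups $W_n(R)$ of complexes. The cutting argument occupies \S\ref{sec:cut}. In \S\ref{sec:lattices} we prove $G(R)\cong W_2(R)$. The computation over $\Z$ and the proof of Theorem~\ref{main} are in \S\ref{sec:final}.

\section{Linking formations}\label{sec:formations}

In this section we fix notation and recall the group to be computed. Let $\Lambda=\Z^\dd$, $R=\Z[\Lambda]$, $S=\Z-\{0\}$ and $M_\Q=M\otimes\Q$. We use two facts about the rings $R$, $R[z]$ and $R_\Q$. They are noetherian of finite global dimension, and their finitely generated projective modules are free \cite{Swan}.

Call a complex \emph{finite} if it is bounded and its terms are finitely generated and free. By these facts, a bounded complex $Z$ with finitely generated cohomology has a \emph{finite model}, that is, a quasi-isomorphism $Y\to Z$ with $Y$ finite. Any map from a finite complex to $Z$ factors through some finite model, as one sees by modelling its cone. In particular, if the terms of $Z$ are finitely generated, the model can be taken surjective.

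A \emph{pairing} of $R$-modules is a biadditive $\Lambda$-invariant map $b$ to $\Z$, $\Q$ or $\Q/\Z$ such that, for each $x$ and $y$, $b(gx,y)=0$ for almost all $g\in\Lambda$. It carries the same information as the sesquilinear map $\hat b(x,y)=\sum_gb(gx,y)g$. The duals $M^*$ and $M^\vee$ consist of the functionals to $\Z$ and to $\Q/\Z$ that vanish on almost all translates of each element.

An \emph{$(R,S)$-module} is a finitely generated $\Z$-torsion module of projective dimension at most one. Kernels of surjections between such modules are again $(R,S)$-modules, and $M\mapsto M^\vee$ is an exact duality on them. The kernel of a surjection from a finitely generated free module onto an $(R,S)$-module is free.

A \emph{linking form} is an $(R,S)$-module $P$ with a $\Q/\Z$-valued pairing $\lambda$ such that $\lambda(x,x)=0$ and $P\to P^\vee$ is an isomorphism. These are the even non-singular anti-hermitian forms of \cite{GS}. A \emph{sublagrangian} is an isotropic submodule $K$ such that $K$ and $P/K$ are $(R,S)$-modules. It is a \emph{lagrangian} if $K=K^\perp$.

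\begin{definition}[{\cite{RanES}, \cite[\S\S3.2, 5.4]{GS}}]\label{defG}
A \emph{formation}, or invertible code, is a linking form with two lagrangians. The group $G(R)=M^{ev}(R,S,-)$ is the monoid of formations under direct sum, modulo the following relations, in which $K$ is a sublagrangian.
\begin{enumerate}
\item[(i)] $[P;L_1,L_2]+[P;L_2,L_3]=[P;L_1,L_3]$.
\item[(ii)] $[P;L_1,L_2]=[K^\perp/K;L_1\cap K^\perp,L_2/K]$ if $K\subseteq L_2$, $L_1\cap K=0$ and $L_1+K^\perp=P$.
\item[(iii)] $[P;L_1,L_2]=[K^\perp/K;L_1/K,L_2/K]$ if $K\subseteq L_1\cap L_2$.
\end{enumerate}
The quotients $L_i/K$ that occur are required to be $(R,S)$-modules.
\end{definition}

For a functor $F$ of these rings, let $\overline F(\dd)$ be $F(R)$ modulo the images of the $\dd$ subrings that omit one variable. Thus $\ISC_\dd=\overline G(\dd)$.

\section{Forms on complexes}\label{sec:forms}

This section introduces the Witt groups of complexes and the one construction we need on them. Differentials raise degree. A complex $C$ is \emph{torsion} if $C_\Q$ is acyclic. A pairing has degree $n$ if it vanishes unless $|x|+|y|=n$. Put
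\[
Tb(x,y)=(-1)^{|x||y|}b(y,x),\qquad Db(x,y)=b(dx,y)+(-1)^{|x|}b(x,dy).
\]
Then $D^2=0$ and $DT=TD$. We call $b$ \emph{symmetric} if $Tb=b$ and \emph{closed} if $Db=0$. The complex $C^{n-*}$ has $(C^{n-j})^*$ in degree $j$, with $d\alpha=-(-1)^{|\alpha|}\alpha\circ d$. A closed pairing of degree $n$ gives a chain map $x\mapsto b(x,\cdot)$ into it.

\begin{definition}
A \emph{form} of degree $n$ on $C$ is a symmetric closed $\Z$-valued pairing $\phi$ of degree $n$ such that $\phi(x,x)$ and $\phi(x,dx)$ are even for all homogeneous $x$. It is \emph{Poincar\'e} if $C\to C^{n-*}$ is a quasi-isomorphism. If $n=2m$ with $m$ odd, a \emph{refinement} is a $\Lambda$-invariant map $q:C^m\to\Z/2$ with $q(x+y)=q(x)+q(y)+\phi(x,y)$ and $q\circ d=0$.
\end{definition}

On a finite complex every form can be written as $\chi+T\chi$. To see this, order the $\Z$-basis $\{ge_i\}$ invariantly and take the upper triangular part with half the diagonal. In odd degrees the diagonal of $\chi$ may be chosen freely, so we can also arrange $q(x)\equiv\chi(x,x)$ for a given refinement.

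\begin{definition}
A chain map $f:K\to C$ is \emph{isotropic} if $f^*\phi=0$. It is a \emph{lagrangian} if moreover $K$ is finite and torsion and the induced map $\cone(f)\to K^{n-*}$ is a quasi-isomorphism. The group $W_n(R)$ is the monoid of finite torsion Poincar\'e complexes of degree $n$, modulo the submonoid of those with a lagrangian. For $n\equiv2\bmod4$ we define $W_n^q(R)$ in the same way from refined forms, requiring $q\circ f=0$. Put $W_n'=W_n^q$ for $n\equiv2\bmod 4$ and $W_n'=W_n$ otherwise.
\end{definition}

The graph of an isometric quasi-isomorphism $C'\to C$ is a lagrangian in $C'\perp-C$. So these monoids are groups, and $[C']=[C]$ in this situation.

For a finite contractible $Z$, let $H(Z)=Z\oplus Z^{n-*}$, with the form $\mathrm{ev}+T\mathrm{ev}$ and the refinement $\mathrm{ev}$. It has the lagrangian $Z$. Taking $Z=\cone(\mathrm{id}_K)$ and replacing $C$ by $C\perp H(Z)$, we can make any isotropic map $K\to C$ degreewise split injective.

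\subsection{Cones and surgery}

We write elements of the cone of $f:K\to X$ as $u=(k,x)$, with $|k|-1=|x|=|u|$ and $du=(-dk,dx+fk)$.

\begin{lemma}\label{cone}
Let $\phi$ be a form of degree $n$ on $X$, and let $h$ be a pairing of $X$ with $K$ such that $Dh(x,k)=\phi(x,fk)$. Suppose that $\vartheta(k,k')=h(fk,k')$ is symmetric and that $\vartheta(k,k)$ is always even. Then
\[
\hat\phi(u,u')=\phi(x,x')+(\zeta+T\zeta)(u,u'),\qquad \zeta(u,u')=(-1)^{|u|}h(x,k'),
\]
is a form on $\cone(f)$.
\end{lemma}

\begin{proof}
Let $r(u,u')=(-1)^{|u|}\phi(x,fk')$ and $t(u,u')=(-1)^{|u|}\vartheta(k,k')$. Then $Tt=-t$ and $D\zeta=-r-t$, while $D$ of the term $\phi(x,x')$ is $r+Tr$. Hence $D\hat\phi=0$. Modulo $2$ we have $\hat\phi(u,u)\equiv\phi(x,x)$ and
\[
\hat\phi(u,du)\equiv\phi(x,dx+fk)+D\zeta(u,u)\equiv\phi(x,dx)+\vartheta(k,k).\qedhere
\]
\end{proof}

Now let $f:K\to C$ satisfy $f^*\phi=D\vartheta$, where $\vartheta$ is symmetric and $\vartheta(k,k)$ is even. Let $K^\perp=C\oplus K^{n+1-*}$, with $d(x,\alpha)=(dx,d\alpha+\phi(x,f\,\cdot))$ and the form pulled back from $C$. Apply Lemma~\ref{cone} to the map $k\mapsto(fk,\vartheta(k,\cdot))$ into $K^\perp$, with $h((x,\alpha),k)=\alpha(k)$. The result is the \emph{surgery} $C_K$:
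\begin{equation}\label{surgery}
d(k,x,\alpha)=\bigl(-dk,\;dx+fk,\;d\alpha+\phi(x,f\,\cdot)+\vartheta(k,\cdot)\bigr),\qquad \zeta(u,u')=(-1)^{|u|}\alpha(k').
\end{equation}

\begin{lemma}\label{surg}
Let $C$ be finite, torsion and Poincar\'e.
\begin{enumerate}
\item[(a)] If $K$ is finite and torsion, then $C_K$ is Poincar\'e and $[C_K]=[C]$.
\item[(b)] If $C'$ is finite with a form $\phi'$, and $g:C'\to C$ is a quasi-isomorphism with $g^*\phi-\phi'=D(\chi+T\chi)$, then $\phi'$ is Poincar\'e and $[C']=[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subcomplex $K^{n+1-*}$ is orthogonal to $K^\perp$ and perfectly paired with $C_K/K^\perp$, and $K^\perp/K^{n+1-*}=C$. So $C_K$ is Poincar\'e. The map $K^\perp\to C_K\perp-C$ is isotropic, and its cokernel is an extension of $C_K/K^\perp$ by $C$. The same two pairings show that it is a lagrangian.

(b) The pairings $\phi'$ and $g^*\phi$ induce homotopic maps, so $\phi'$ is Poincar\'e. Surgery on the graph of $g$ in $C\perp-C'$ gives an acyclic complex, and an acyclic complex has the lagrangian $0$.
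\end{proof}

\subsection{Boundaries}

Let $\phi$ be any form of degree $n$ on $X$. Its \emph{boundary} $\partial X$ is the surgery of the zero complex along $K=X$, with $\vartheta=\phi$. This is the cone of $X\to X^{n-*}$, with a unimodular form $\omega$ of degree $n-1$:
\begin{equation}\label{boundary}
d(x,\alpha)=(-dx,\;d\alpha+\phi(x,\cdot)),\qquad\omega=\xi+T\xi,\qquad\xi(u,u')=(-1)^{|u|}\alpha(x').
\end{equation}
If $n-1\equiv2\bmod4$, we refine $\omega$ by $q(u)=\xi(u,u)\bmod 2$. This is allowed because $q(du)\equiv\phi(x,dx)\equiv0$.

For a complex $J$, let $K$ be its shift, with $K^j=J^{j-1}$ and $d_K=-d_J$. By \eqref{boundary}, the chain maps $J\to\partial X$ are the maps
\begin{equation}\label{maps}
k\mapsto(fk,-\eta(k,\cdot)),\qquad f:K\to X\text{ a chain map},\qquad D\eta(k,x)=\phi(fk,x).
\end{equation}
Under such a map $\xi$ pulls back to $(-1)^{|k|}\eta(k,fk')$, where $|k|$ is the degree in $K$.

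\section{Cutting along a hyperplane}\label{sec:cut}

Write $R=A[z,z^{-1}]$ with $z=x_\dd$. The goal of this section is the following statement.

\begin{proposition}\label{cut}
For every $n$ there is an exact sequence
\[
W_n(A)\longrightarrow W_n(R)\xrightarrow{\ \cut\ }W'_{n-1}(A)\longrightarrow0,
\]
compatible with inclusions of coordinate subrings into $A$.
\end{proposition}

For an $A$-complex $K$ we put $K_R=\bigoplus_{j\in\Z}z^jK$. Pairings on $K$ are extended to $K_R$ by making distinct translates orthogonal, unless we say otherwise.

\subsection{Half-spaces}

A \emph{half} of a finite torsion $R$-complex $C$ is a finite torsion $A[z]$-subcomplex $X$ with $X[z^{-1}]=C$. We regard $X$ as an $A$-complex of infinite rank. Its dual $X^*$ consists of the finitely supported functionals, which are the restrictions of the elements of $C^*$. With this dual, the formulas of \S\ref{sec:forms} apply unchanged.

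\begin{lemma}\label{halves}
Every finite torsion $R$-complex $C$ receives a surjective quasi-isomorphism from a complex that has a half.
\end{lemma}

\begin{proof}
Take a finitely generated $A[z]$-subcomplex $X_0$ that generates $C$. Working down from the top degree, add finitely many elements to $X_0^{j-1}$ so that each of a finite set of generating cocycles of $X_0^j$ has a non-zero multiple in $dX_0^{j-1}$. Now $X_0$ is torsion. Take a surjective finite model $X\to X_0$ over $A[z]$ and invert $z$.
\end{proof}

\begin{lemma}\label{toeplitz}
Let $X\subset C$ and $X'\subset C'$ be halves, let $C\to C'^{\,n-*}$ be a quasi-isomorphism, and let $Z$ be the cone of the induced map $X\to X'^{\,n-*}$. Then $Z$ is torsion and has a finite model $Y$ over $A$. For every such model, restriction $Z^*\to Y^*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The complex $Z$ is torsion because $X_\Q$ and $X'_\Q$ are contractible over $A_\Q[z]$. Choose $A[z]$-bases. The differential of $Z$ is that of the contractible complex $\cone(C\to C'^{\,n-*})$, compressed to the basis vectors with non-negative $z$-exponent. Compression of Laurent matrices is multiplicative up to matrices with finitely many non-zero entries in $A$. Compressing a contraction therefore gives a row- and column-finite matrix $s$ such that $1-ds-sd$ has finitely many non-zero entries.

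It follows that $H^*(Z)$ is finitely generated over $A$, and that the transpose of $s$ contracts $\operatorname{Hom}_A(Z,A)/Z^*$. Since $Y\to Z$ is a homotopy equivalence, the last claim follows.
\end{proof}

Let $X$ be a half of a Poincar\'e complex $C$, and restrict the form to $X$. By Lemma~\ref{toeplitz}, $\omega$ pulls back to a Poincar\'e form on any finite model $Y\to\partial X$. Any two models factor through a third, so
\[
\cut(X)=[Y]\in W'_{n-1}(A)
\]
is well defined. It is additive under orthogonal sums.

\begin{lemma}\label{welldef}
If $C$ has a lagrangian $L\to C$, then $\cut(X)=0$ for every half $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{halves} we may assume that $L$ has a half $M$. After translating $M$, it maps into $X$. We have $\cone(\mathrm{id}_M)\cong Z[z]$ for a finite contractible $A$-complex $Z$. Adding $H(Z)[z]$ to $X$ does not change the cut, and it makes $M\to X$ degreewise split injective.

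Now $N=\{(x,\alpha):x\in M,\ \alpha|_M=0\}$ is a subcomplex of $\partial X$ on which $\xi$ vanishes, and $\partial X/N\cong N^{n-1-*}$. It is the cone of $M\to(X/M)^{n-*}$. Lemma~\ref{toeplitz} applies to it, because $L\to(C/L)^{n-*}$ is a quasi-isomorphism. Choose a finite model $K\to N$, and factor $K\to\partial X$ through a finite model $Y$. Then $\cone(K\to Y)\simeq N^{n-1-*}\simeq K^{n-1-*}$, so $K\to Y$ is a lagrangian.
\end{proof}

To define $\cut$ on an arbitrary $C$, pull its form back along a map from Lemma~\ref{halves}. Lagrangians lift along surjective quasi-isomorphisms, so the cut vanishes whenever $C$ has a lagrangian. Applying this to $C\perp-C$ shows that it does not depend on the choices. We obtain the homomorphism $\cut$ of Proposition~\ref{cut}.

\subsection{Realizing a defect}

\begin{lemma}\label{realize}
Let $Y$ represent a class in $W'_{n-1}(A)$. There is a torsion Poincar\'e $R$-complex $C$ with a half $X$ and a quasi-isomorphism $Y\to\partial X$ that preserves forms and refinements.
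\end{lemma}

\begin{proof}
Write the form of $Y$ as $\chi+T\chi$, with $q(y)\equiv\chi(y,y)$ if $Y$ is refined. Let $N$ be the shift of $Y$ as in \eqref{maps}, and put $b(k,k')=(-1)^{|k|}\chi(k,k')$ on $N$. The form of $Y$ becomes $(-1)^{|k|}(b-Tb)$. So $b-Tb$ is closed and induces a quasi-isomorphism.

It follows that $Db$ is symmetric. It is a form: $Db(k,k)\equiv(\chi+T\chi)(k,dk)$ is even, and $Db(k,dk)=\pm\chi(dk,dk)$. The last number is $\equiv q(dk)=0$ in the refined case and is zero otherwise.

On $N_R$ take $f=1-z$ and $h(x,k)=b(x,k)-Tb(x,zk)$. Then $Dh(x,k)=Db(x,fk)$, and $h(fk,k')=(c+Tc)(k,k')$ with $c(k,k')=b(fk,k')$. So Lemma~\ref{cone} gives a form $\hat\phi$ on $C=\cone(f)$. Subtracting $D$ of the pairing $(u,u')\mapsto b(x,x')$ from $\hat\phi$ leaves
\[
(-1)^{|x|}(b-Tb)(x,zk')-(b-Tb)(k,x').
\]
Hence $C$ is Poincar\'e.

Let $X$ be the cone of $1-z$ on $N[z]$. The inclusion $N\to X$, $k\mapsto(0,k)$, is a quasi-isomorphism. The complex $X^*$ is acyclic, because the transpose of $z$ is locally nilpotent on $N[z]^*$. For $k\in N$ and $u'=(k',x')\in X$, put $\eta(k,u')=b(k,x')$. Then
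\[
D\eta(k,u')=Db(k,x')+(-1)^{|k|}b(k,k')=\hat\phi((0,k),u').
\]
So \eqref{maps} gives a quasi-isomorphism $Y\to\partial X$, and it pulls $\xi$ back to $\chi$.
\end{proof}

\subsection{Removing a defect}

In the next two lemmas, $X$ is a half of a Poincar\'e complex $(C,\phi)$.

\begin{lemma}\label{wold}
If $\partial X$ is acyclic, then $[C]$ comes from $W_n(A)$.
\end{lemma}

\begin{proof}
Consider $r:X\to(zX)^{n-*}$, $x\mapsto\phi(x,\cdot)$. By hypothesis and translation invariance, $r|_{zX}$ is a homotopy equivalence of $A$-complexes. Let $t$ be a homotopy inverse. Since $zX$ is degreewise a summand of $X$, the map $tr$ is homotopic to a retraction $p:X\to zX$. Put $V=\ker p\cong X/zX$, a finite torsion $A$-complex. As $r\simeq rp$, the map $r|_V$ is null-homotopic. Thus $\phi=D\eta$ on $V\times zX$, for a pairing $\eta$ with $\eta(v,\cdot)$ finitely supported.

For every $k$ we have a decomposition of complexes
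\[
X=V\oplus zV\oplus\dots\oplus z^{k-1}V\oplus z^kX.
\]
A given cocycle is orthogonal to $z^kX$ for large $k$. Its components in the summands $z^jV$ give coboundaries in $(z^kX)^{n-*}$. So its last component does too, and is therefore a coboundary in $z^kX$. Hence $V[z]\to X$ is a quasi-isomorphism, and so is $g:V_R\to C$.

Put $\chi(z^iv,z^jv')=\eta(v,z^{j-i}v')$ for $j>i$, and $\chi=0$ for $j\leqslant i$. Then $g^*\phi-D(\chi+T\chi)$ is the form induced from $\phi|_V$. Now apply Lemma~\ref{surg}(b).
\end{proof}

\begin{lemma}\label{kill}
If a finite model of $\partial X$ has a lagrangian, then $[C]$ comes from $W_n(A)$.
\end{lemma}

\begin{proof}
Write the lagrangian $J\to\partial X$ as in \eqref{maps}, and put $h(x,k)=(-1)^{|x||k|}\eta(k,x)$. Then $Dh(x,k)=\phi(x,fk)$, and isotropy says that $h(fk,k')$ is symmetric. The number $h(fk,k)$ is even: for $n\equiv3\bmod4$ this is the vanishing of $q$ on $J$, and otherwise it is zero. Lemma~\ref{cone} therefore gives a form on $\hat X=\cone(f)$. By the formulas for $\hat\phi$ and $\omega$, the cone of $\hat X\to\hat X^{n-*}$ is, up to the signs of the two arrows, the total complex of $J\to\partial X\to J^{n-1-*}$. This is acyclic, so $\hat X$ is Poincar\'e.

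We now perform surgery along all translates of $K$. Extend $f$ to $K_R\to C$, and extend $h$ to $X\times K[z^{-1}]$ by $h(x,z^{-j}k)=h(z^jx,k)$. Define a symmetric pairing on $K_R$ by
\[
\vartheta(z^ik,z^jk')=h(z^{i-j}fk,k')\qquad(i\geqslant j).
\]
Then $D\vartheta=f^*\phi$, and $\vartheta$ has even diagonal. In the surgery $C'=C_{K_R}$ consider
\[
X'=\{(k,x,\alpha):\ k\in K[z],\ x\in X,\ \alpha(k')=h(x,k')\text{ for all }k'\in K[z^{-1}]\}.
\]
This is stable under $z$. It is a subcomplex, because for $k'\in K[z^{-1}]$ the last entry of \eqref{surgery} takes the value
\[
-(-1)^{|x|}h(x,dk')+\phi(x,fk')+h(fk,k')=h(dx+fk,k').
\]
It is an iterated extension of shifts of $K[z]$, $X$ and $(zK[z])^*$, and hence a half of $C'$.

Let $X_1\subset X_2\subset X'$ be the $A$-subcomplexes defined by $k=x=0$ and by $k\in K$. Then $X_1=(zK[z])^*$ is orthogonal to $X_2$ and perfectly paired with $X'/X_2$. The quotient $X_2/X_1$ is $\hat X$ with its form. So $\partial X'$ is acyclic. Lemmas~\ref{surg}(a) and~\ref{wold} finish the proof.
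\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut}]
An induced Poincar\'e complex $V_R$ has the half $V[z]$, whose boundary is acyclic. So the composite is zero. The cut is surjective by Lemma~\ref{realize}.

Suppose that $\cut[C]=0$. We may assume that $C$ has a half $X$; let $Y$ be a model of $\partial X$. There is an $M$ such that both $M$ and $Y\perp M$ have lagrangians. Realize $M$ by a complex $C_1$ as in Lemma~\ref{realize}. By Lemma~\ref{kill}, both $[C_1]$ and $[C\perp C_1]$ come from $W_n(A)$, hence so does $[C]$.

Finally, halves, boundaries and models commute with flat base change along a coordinate inclusion.
\end{proof}

\section{Formations and lattices}\label{sec:lattices}

In this section $n=2m$. We describe $W_n$ in terms of lattices, and use the description to compare it with $W_n^q$ and with $G$.

\subsection{Pairs}

\begin{definition}
A \emph{pair} $(U,\ell)$ consists of a finitely generated free $R$-module $U$ with a unimodular $(-1)^m$-symmetric pairing such that $\langle x,x\rangle$ is even, and a direct summand $\ell=\ell^\perp$ of $U_\Q$. It is \emph{split} if $U$ has a summand $\ell'=\ell'^\perp$ such that $\ell+\ell'_\Q$ is a summand of $U_\Q$. In a \emph{refined} pair, $U$ also has a refinement $q$, and splitting requires $q(\ell')=0$.
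\end{definition}

\begin{proposition}\label{pairs}
The group $W_{2m}(R)$ is the monoid of pairs modulo split pairs. The same holds for $W_{2m}^q(R)$ and refined pairs.
\end{proposition}

\begin{proof}
Call $C$ \emph{strict} if $C\to C^{n-*}$ is an isomorphism. A strict torsion complex has the pair $(C^m,dC^{m-1}_\Q)$. Every pair arises in this way, from the complex $E\to U\to E^*$ with $E\subseteq2U$ a free module of full rank in $\ell$.

\emph{Step 1: every Poincar\'e complex $C$ maps to a strict complex $\tilde C$ by an isometric quasi-isomorphism.} The complex $\partial C$ is contractible and unimodular. So $U=(\partial C)^{m-1}/d(\partial C)^{m-2}$ is free, and it has the unimodular pairing
\[
\langle u,u'\rangle=(-1)^m\omega(du,u')=\phi(x,x')+\alpha'(dx)+(-1)^m\alpha(dx').
\]
Here $u=(x,\alpha)\in C^m\oplus(C^{m+1})^*$. In the refined case put $q(u)=q(x)+\alpha(dx)$. Let
\[
\tilde C=\bigl(\cdots\to(C^{m+2})^*\to(C^{m+1})^*\to U\to C^{m+1}\to C^{m+2}\to\cdots\bigr),
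\]
with middle maps $\alpha\mapsto(0,\alpha)$ and $(x,\alpha)\mapsto dx$, and with the evaluation pairing off the middle. Map $C$ to $\tilde C$ by $x\mapsto\phi(x,\cdot)$ below degree $m$, by $x\mapsto(x,0)$ in degree $m$, and by the identity above. This is an isometric chain map. Up to homotopy its cone is the exact complex $\cdots\to(\partial C)^{m-2}\to(\partial C)^{m-1}\to U$. If $C$ is strict, the map is an isomorphism.

\emph{Step 2: if $C$ is strict and its pair is split by $\ell'$, then $[C]=0$.} The module $\ell\cap\ell'_\Q=(\ell+\ell'_\Q)^\perp$ is a summand of $C^m_\Q$. Choose a free $E\subseteq C^{m-1}$ that $d$ maps into $\ell'$, and rationally isomorphically onto $\ell\cap\ell'_\Q$. Adding $H(\cone(\mathrm{id}_E))$ does not change $C^m$, so we may assume that $E$ is a summand. The subcomplex
\[
K=(E\to\ell'\to E^\perp\to C^{m+2}\to C^{m+3}\to\cdots)
\]
is degreewise a summand and equals its own orthogonal. By the choice of $E$, the complex $K_\Q$ is exact in degrees $\leqslant m$. The complex $(C/K)_\Q$ ends with $C^m_\Q/\ell'_\Q\to E^*_\Q$. This map is onto with kernel $(\ell+\ell'_\Q)/\ell'_\Q$, so $(C/K)_\Q$ is exact in degrees $\geqslant m$. As $C_\Q$ is acyclic, $K$ is torsion. Thus $K$ is a lagrangian.

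\emph{Step 3: if $C$ is strict and has a degreewise split lagrangian $K\subseteq C$, then its pair is split.} Let $K'$ be the subcomplex of vectors orthogonal to $K$. Then $K'/K$ is strict and acyclic, so its coboundaries in degree $m$ form a self-orthogonal summand. Their preimage $\ell'=K^m+dK'^{\,m-1}$ is a self-orthogonal summand of $C^m$, on which any refinement vanishing on $K$ vanishes. Moreover $C^m_\Q/(\ell+\ell'_\Q)$ is the cokernel of a differential of the contractible complex $(C/K)_\Q$, so it is projective.

Now send $C$ to the pair of $\tilde C$. This is additive and onto. If $C$ has a lagrangian, Step 3 applies to $\tilde C\perp H(Z)$ and to $H(Z)$ for a suitable $Z$. So the map descends to the Witt group. It is injective there by Step 2.
\end{proof}

We will use one consequence repeatedly:
\begin{equation}\label{clean}
[U,\ell_1]=[U,\ell_2]\quad\text{if }\ell_1+\ell_2\text{ is a summand of }U_\Q.
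\end{equation}
Indeed, the diagonal splits $(U\perp-U,\ell_1\oplus\ell_2)$. Also $W_{2m}(\Z)=0$, since over $\Z$ every pair is split by $\ell\cap U$.

\begin{proposition}\label{arf}
For odd $m$, forgetting $q$ identifies the cokernel of $W^q_{2m}(\Z)\to W^q_{2m}(R)$ with $W_{2m}(R)$.
\end{proposition}

\begin{proof}
Every pair has a refinement. A split pair has one that vanishes on $\ell'$: use the triangular $\chi$ for a basis extending a basis of $\ell'$. To obtain an inverse map, it remains to show that two refinements $q,q'$ of $(U,\ell)$ differ by a class from $\Z$. We use an Eichler transformation.

The difference $q'-q$ is an invariant homomorphism $U\to\Z/2$. Lift it through the augmentation to an $R$-linear map $c:U\to R$. Let $H=Re_1\oplus Re_2$ be the hyperbolic plane induced from $\Z$, with $q(e_1)=1$ and $q(e_2)=0$. Then $\tau(x)=x+c(x)e_1$ embeds $(U,q')$ isometrically in $(U,q)\perp H$.

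The orthogonal complement $H'$ of $\tau U$ has a basis $e_1,e_2+v$ with $v\in U$. The sesquilinear square of $e_2+v$ has the form $a-\bar a$, so adding $ae_1$ makes it zero. Hence $H'$ with its refinement is also induced from $\Z$. Since $\tau\ell+R_\Q e_1=\ell+R_\Q e_1$, we have an isomorphism of refined pairs
\[
(U,q,\ell)\perp(H,R_\Q e_1)\cong(U,q',\ell)\perp(H',R_\Q e_1).\qedhere
\]
\end{proof}

\subsection{Formations as pairs of lattices}

Let $m=1$, and let $V$ be a finitely generated free $R_\Q$-module with a non-singular skew pairing. A \emph{lattice} is a finitely generated \emph{free} $R$-submodule spanning $V$. Its dual lattice is denoted by $U^\#$.

If $U_0\subseteq U_0^\#$, then $U_0^\#/U_0$ is a linking form. Taking preimages identifies its sublagrangians with the lattices $U$ such that $U_0\subseteq U\subseteq U^\#$, and its lagrangians with the unimodular ones. Two unimodular lattices in $V$ therefore define a class
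\[
[U_1,U_2]=[U_0^\#/U_0;\,U_1/U_0,\,U_2/U_0]\in G(R),
\]
where $U_0$ is any lattice in $U_1\cap U_2$. The class is independent of $U_0$ by relation (iii), and $[U_1,U_2]+[U_2,U_3]=[U_1,U_3]$ by (i).

\begin{lemma}\label{disc}
A linking form $(P,\lambda)$ with a lagrangian $L$ is isomorphic to some $U_0^\#/U_0$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:F\to P$ with $F$ finitely generated and free, and put $F_1=\pi^{-1}L$. As $\lambda$ is alternating, it lifts on a $\Z$-basis to a skew $\Q$-valued pairing $\tilde\lambda$ on $F$. Give $U_0=F_1\oplus F^*$ the pairing
\[
\langle(x,\gamma),(x',\gamma')\rangle=\gamma(x')-\gamma'(x)-\tilde\lambda(x,x').
\]
It is integral and rationally non-singular. The map $j(x)=(x,\tilde\lambda(x,\cdot))$ is an isometry from $(F,\tilde\lambda)$ into $U_0^\#$, and $U_0^\#=jF+F_1^*$. Since $F_1^*/F^*=(P/L)^\vee\cong L$, we have $F_1^*=F^*+\tilde\lambda(F_1,\cdot)\subseteq U_0+jF$. So $j$ maps $F$ onto $U_0^\#/U_0$. The kernel is $\ker\pi$, because $\lambda$ is non-singular.
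\end{proof}

\begin{proposition}\label{dictionary}
There is an isomorphism $G(R)\cong W_2(R)$, compatible with coordinate inclusions.
\end{proposition}

\begin{proof}
For unimodular lattices in $V$, put $\delta(U_1,U_2)=[U_1\perp-U_2,\Delta]\in W_2(R)$, where $\Delta\subset V\oplus V$ is the diagonal. We first record two properties.

First, $\delta(U_1,U_2)+\delta(U_2,U_3)=\delta(U_1,U_3)$. Indeed, $\delta(U,U)=0$, and the pair representing $\delta(U_1,U_2)+\delta(U_2,U_3)+\delta(U_3,U_1)$ is split by the three diagonals in $U_i\perp-U_i$. The sum of the two rational lagrangians is the kernel of the alternating sum $V^6\to V$.

Second,
\begin{equation}\label{transv}
\delta(U_1,U_2)=0\ \text{ and }\ [U_1,U_2]=0\qquad\text{if $U_1+U_2$ is free.}
\end{equation}
In this case $\Delta\cap(U_1\oplus U_2)$ is a summand, and it splits the pair. Also, $U_0=U_1\cap U_2=(U_1+U_2)^\#$ is a lattice. Over it the two lagrangians are complementary, and (ii) applies with $K=L_2$.

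\emph{The map $\delta:G(R)\to W_2(R)$.} By Lemma~\ref{disc}, every formation $(P;L_1,L_2)$ is realized by lattices $U_0\subseteq U_1,U_2$ in some $V$. Let $U_0'\subseteq U_1',U_2'$ in $V'$ be a second realization. The diagonal of $P\perp-P$ gives a unimodular lattice $U\subset V\perp-V'$. The module $U+(U_i\oplus U_i')$ is the kernel of a surjection $U_0^\#\oplus U_0'^{\,\#}\to P/L_i$, so it is free. By \eqref{transv},
\[
\delta(U_1,U_2)-\delta(U_1',U_2')=\delta(U_1\perp-U_1',U)+\delta(U,U_2\perp-U_2')=0.
\]
So $\delta$ depends only on the formation. It is additive and respects (i). It respects (iii), since both sides are realized by the same $U_1,U_2$.

In (ii), the right side is realized by $U_1',U_2$, where $U_1'$ is the preimage of $(L_1\cap K^\perp)+K$. Then $U_1+U_1'$ is the preimage of $L_1+K$. Dualizing the surjection $L_1\to K^\vee$ gives $P/(L_1+K)\cong(L_1\cap K^\perp)^\vee$, an $(R,S)$-module. So $U_1+U_1'$ is free, and $\delta(U_1,U_1')=0$.

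\emph{The inverse map.} Let $\ell$ be a self-orthogonal summand of $V$. Call a unimodular lattice \emph{adapted} to $\ell$ if it meets $\ell$ in a summand. Since $2$ is invertible in $R_\Q$, the module $\ell$ has an isotropic complement. This gives an adapted hyperbolic lattice $E\oplus E^*$, with $E_\Q=\ell$.

Let $U_1$ be adapted, and put $U_3=N^{-1}E\oplus NE^*$ for a sufficiently divisible integer $N$. Then $U_1+U_3$ is an extension of $U_1/(U_1\cap\ell)$ by $N^{-1}E$, so it is free. By \eqref{transv}, $[U_1,U_2]=0$ for any two adapted lattices. Hence
\[
\mu(U,\ell)=[U,U_\ell],\qquad U_\ell\text{ adapted to }\ell,
\]
is well defined and additive.

Suppose that $\ell'$ splits $(U,\ell)$. Put $\ell_0=\ell\cap\ell'_\Q$, and write $\ell=\ell_0\oplus\ell_1$ and $\ell'_\Q=\ell_0\oplus\ell_1'$. Then $\ell_1\oplus\ell_1'\cong\ell_0^\perp/\ell_0$ is hyperbolic, and its orthogonal complement has the self-orthogonal summand $\ell_0$. A sum of hyperbolic lattices in these two pieces is adapted to both $\ell$ and $\ell'_\Q$. Since $U$ is also adapted to $\ell'_\Q$, we get $\mu(U,\ell)=0$. So $\mu$ is defined on $W_2(R)$.

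Finally, $U_2\perp-U_2$ is adapted to $\Delta$, so $\mu\delta[U_1,U_2]=[U_1\perp-U_2,U_2\perp-U_2]=[U_1,U_2]$. In the other direction, \eqref{clean} gives
\[
\delta\mu(U,\ell)=[U\perp-U_\ell,\Delta]=[U\perp-U_\ell,\ell\oplus\ell]=[U,\ell],
\]
because $(U_\ell,\ell)$ is split. Both maps commute with coordinate inclusions.
\end{proof}

\section{The groups $\ISC_\dd$}\label{sec:final}

It remains to treat dimension zero and to put the pieces together.

\begin{proposition}\label{base}
For $n\equiv0,1,2,3\bmod4$, the group $W'_n(\Z)$ is $0$, $0$, $\Z/2$, $\Wpt$, respectively.
\end{proposition}

\begin{proof}
We have already seen the case $n\equiv0$.

Let $n\equiv2$. A refined pair over $\Z$ is split exactly when $U$ has a self-orthogonal summand on which $q$ vanishes. The sign of $\sum_{x\in U/2U}(-1)^{q(x)}$ is multiplicative, and it is positive on split pairs. The lattice $U$ is a sum of hyperbolic planes. A plane is split unless $q(e_1)=q(e_2)=1$, in which case the sign is negative. A sum of two such planes is split by the span of $e_1+e_1'$ and $e_2-e_2'$. So the group is $\Z/2$.

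Let $n=2m+1$ and $P=H^{m+1}(C)$, a finite group. Write each cocycle as $y=dx$ with $x\in C^m_\Q$, and define maps to $\Q/\Z$ by
\[
\lambda(y,y')=\phi(x,y'),\qquad Q(y)=\tfrac12\phi(x,y)\quad(m\text{ odd}).
\]
The function $Q$ is well defined on $P$ because $\phi(x,dx)$ is even for integral $x$. It is a quadratic form with polarization $\lambda$. For even $m$, the pairing $\lambda$ is alternating. For any finite torsion $K$ we have $H^{m+1}(K^{n-*})=H^{m+1}(K)^\vee$. So $\lambda$ is non-singular, and a lagrangian of $C$ has as its image a subgroup $L=L^\perp$ of $P$, with $Q(L)=0$ if $m$ is odd.

Conversely, suppose that such an $L$ exists. We show that $[C]=0$. The complex $C$ is a direct sum of complexes $\Z\to\Z$. The sum of those lying in degrees $>m$ is isotropic for degree reasons. Surgery on it removes all cohomology except $P$ and does not change $\lambda$ or $Q$. Passing to a model, we may assume that $C$ is an inclusion $F_0\subseteq F$ in degrees $m$ and $m+1$. Let $F_1$ be the preimage of $L$, and let $K=(F_0\subseteq F_1)$. The pairing $\vartheta(y,y')=\phi(d^{-1}y,y')$ on $F_1$ is integral and symmetric with even diagonal, and $D\vartheta=\phi|_K$. The surgery $C_K$ is acyclic, because $0\to L\to P\to L^\vee\to0$ is exact. So $[C]=0$.

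For even $m$, any maximal isotropic subgroup can serve as $L$, so the group vanishes. For odd $m$, every non-singular $(P,Q)$ occurs. Indeed, choose a surjection $\Z^r\to P$ with kernel $F_0$, lift $Q$ to $\frac12\tilde\lambda(y,y)$ with $\tilde\lambda$ rational and symmetric, and give $(F_0\subseteq\Z^r)$ the form $\tilde\lambda$. Hence $[C]\mapsto[P,Q]$ is an isomorphism onto $\Wpt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dictionary}, $\ISC_\dd\cong\overline{W_2}(\dd)$. In particular $\ISC_0=W_2(\Z)=0$.

Let $\dd\geqslant1$. Apply Proposition~\ref{cut} to $R$ and to its subrings that omit one of $x_1,\dots,x_{\dd-1}$. The cut carries the classes omitting $x_i$ onto the classes omitting $x_i$, and its kernel consists of the classes omitting $x_\dd$. Therefore
\[
\overline{W_n}(\dd)\cong\overline{W'_{n-1}}(\dd-1).
\]
Also $\overline{W'_n}(\dd)\cong\overline{W_n}(\dd)$ by Proposition~\ref{arf}, since classes from $\Z$ omit every variable. Alternating these two isomorphisms, we arrive at
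\[
\ISC_\dd\cong W'_{2-\dd}(\Z)\qquad(\dd\geqslant1).
\]
Proposition~\ref{base} now gives the result.
\end{proof}

\begin{example}
The complex $\Z\xrightarrow{2}\Z$ in degrees $-1,0$, with $\phi(1,1)=1$, has $P=\Z/2$ and $Q(1)=\frac14$. This is the semion form. Three applications of Lemma~\ref{realize}, followed by the map $\mu$, give a three-dimensional code in the corresponding class.
\end{example}

\begin{remark}
The unreduced group follows as well. The substitutions $x_i\mapsto1$ act on pairs and preserve split pairs, so they define commuting idempotents on $G(R)\cong W_2(R)$. Their joint eigenspaces give the decomposition $G(R)\cong\bigoplus_{I\subseteq\{1,\dots,\dd\}}\ISC_{|I|}$, also found in \cite{GS}.
\end{remark}

\end{document}
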